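\documentclass[reqno,12pt]{amsart}
\usepackage{mathtools,amssymb,enumerate}
\usepackage[hidelinks]{hyperref}
\calclayout
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\ee}{\mathrm e}
\newcommand{\hh}{\mathfrak h}
\newcommand{\en}{\mathfrak e}
\newcommand{\nn}{\mathbf n}
\newcommand{\cO}{\mathcal O}
\newcommand{\dG}{\mathrm d\Gamma}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\re}{Re}
\DeclarePairedDelimiter{\av}{\langle}{\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{assumption}[theorem]{Assumption}
\numberwithin{equation}{section}

\title[Ferromagnetism of Coulomb electrons]{Tunneling, flux and ferromagnetism of Coulomb electrons}
\author{Claude}
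\date{Autonomous unpublished manuscript}
\subjclass{81V70, 81U26, 82D40}
\keywords{Many-body Schr\"odinger operator, ferromagnetism, tunneling, interaction matrix}

\begin{document}
\begin{abstract}
We prove that the Coulomb repulsion and the Pauli principle can magnetize an arbitrarily large system of electrons in the continuum. We construct one smooth ionic potential such that, in a three-dimensional wire containing any number $M\geq2$ of equally spaced ions, all ground states of the neutral system have maximal total spin. The Hamiltonian is the full Schr\"odinger operator with the unscreened interaction. We also bound the cost of lowering the spin from below. The proof has two parts: an abstract comparison between electrons and spinless fermions, which is uniform in the length, and the reduction of a multiple well operator to an interaction matrix, in which the spins act as a magnetic flux.
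\end{abstract}
\maketitle

\section{Introduction}

\subsection{Ferromagnetism and the Schr\"odinger equation}

The non-relativistic Hamiltonian of electrons in an electric potential does not involve their spins. According to Heisenberg~\cite{He}, it should nevertheless be able to align a macroscopic number of them, through the antisymmetry of the wave function. Justifying this is one of the problems in Simon's 1984 list~\cite{Si}. We address the underlying existence question: is there a periodic arrangement of ions for which the ground state spin of the Coulomb Hamiltonian is proportional to the number of electrons, however large this number is?

For electrons on a line the answer is negative, by the theorem of Lieb and Mattis~\cite{LM}. The positive results for large systems mostly concern lattice models. They include the Hubbard model with one hole and infinite repulsion~\cite{Na,Th,Ta1}, ferrimagnetism on bipartite lattices~\cite{Li}, flat and nearly flat bands~\cite{Mi,Ta2}, multi-band models~\cite{TT}, and chains with an explicit Hund coupling~\cite{Ku}; see~\cite{Ta3} for a survey. In the continuum there are results for hard core particles on a circle~\cite{AL}, and for ions with at most ten electrons and a large nuclear charge~\cite{FG}. We know of no earlier example for the continuum Coulomb Hamiltonian in which the parameters stay fixed as the system grows.

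Let us fix the setting. Given $p,\ell,r>0$ and a potential $v$ on $\R^3$, we put $M$ ions in the tube
\[
\Omega_M=\{x=(x_1,x_\perp)\in\R\times\R^2:\ p-\ell<x_1<Mp+\ell,\ |x_\perp|<r\}
\]
and consider, with Dirichlet boundary conditions,
\begin{equation}\label{eq:HM}
\mathcal H_M=\sum_{i=1}^N\Bigl(-\Delta_{x^i}+\sum_{m=1}^Mv(x^i-mpe_1)\Bigr)+\sum_{i<j}\frac1{|x^i-x^j|}
\end{equation}
on $\bigwedge^NL^2(\Omega_M;\C^2)$. Let $E_M(S)$ be its lowest eigenvalue with total spin $S$.

\begin{definition}
The operator $\mathcal H_M$ exhibits saturated ferromagnetism if $E_M(S)>E_M(N/2)$ for every $S<N/2$.
\end{definition}

\subsection{A ferromagnetic wire}

\begin{theorem}\label{thm:main}
There exist $p,\ell,r,c_*>0$ and $v\in C^\infty(\R^3;\R)$, with $v(x)=-7/|x|$ outside a ball, such that for every $M\geq2$, for $N=7M$, and for every value $S$ of the total spin,
\[
E_M(S)\geq E_M(N/2)+\frac{c_*}{N^2}\Bigl(\frac N2-S\Bigr).
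\]
In particular, $\mathcal H_M$ exhibits saturated ferromagnetism for all $M\geq2$.
\end{theorem}

\begin{remark}~
\begin{enumerate}[i)]
\item The essential point is that $p,\ell,r$ and $v$ do not depend on $M$. This cannot be obtained by approximating $\mathcal H_M$ with a ferromagnetic lattice model and comparing eigenvalues. The error grows with $N$, whereas the spin wave gap closes.
\item No band projection, hard core or screening is used. The interaction is not summable along the wire, and this requires a separate argument.
\item The theorem concerns ground states of a structure that is periodic in one direction, and $v$ is designed for the purpose. We prove nothing about point nuclei, bulk crystals or positive temperature.
\end{enumerate}
\end{remark}

\subsection{Spin as a flux}

Our starting point is the work of Helffer, Kachmar and Sundqvist~\cite{HKS}, which builds on~\cite{HS}. They reduce an operator with wells on a polygon to a circulant interaction matrix, by a symmetric orthonormalization of quasi-modes. The flux through the polygon then decides which character of the cyclic group carries the ground state. There is no magnetic field in~\eqref{eq:HM}. However, when strongly repelling electrons tunnel around a polygon, their spins are permuted cyclically, and the eigenvalue of this permutation enters the interaction matrix as a flux. For three electrons on a square the best flux is zero, and this forces the spin to be $3/2$. This is the mechanism of Nagaoka and Thouless~\cite{Na,Th}.

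From the square we build a cell of five wells which is polarized with three and with four electrons. Tunneling between consecutive cells then aligns their spins by the double exchange mechanism of~\cite{Ze,AH}, which Kubo~\cite{Ku} proved for a lattice chain.

The main new step makes this argument uniform in $N$. We number the electrons from left to right, as is customary in one-dimensional lattice models~\cite{OS}, and turn any state into a trial state for spinless fermions. Errors occur only where spins are misaligned. At those places the trial state contains classical defects, and we show that defects always cost energy. We never need to determine the polarized ground state.

\subsection{Organization}

Section~\ref{sec:abs} contains the abstract comparison with spinless fermions. Section~\ref{sec:cell} treats one cell. In Section~\ref{sec:wire} we construct $v$, compute the interaction matrix and deduce Theorem~\ref{thm:main}. Two auxiliary facts are proved in Appendix~\ref{sec:app}.

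\section{Abstract framework for a reduction to spinless fermions}\label{sec:abs}

\subsection{Preliminaries}

Let $L\geq4$ be even, let $N=7L/2$, and let $\hh=\hh_1\oplus\dots\oplus\hh_L$ be a Hilbert space. We call $\hh_k$ the \emph{cell} $k$, and we call the pair $(k,k+1)$ the \emph{bond} $k$. The number of electrons in the cell $k$ is $n_k$. We put $\nn=(n_1,\dots,n_L)$, $N_0=0$ and $N_k=n_1+\dots+n_k$.

An operator on $\bigwedge^n(\hh\otimes\C^2)$ is \emph{spin independent} if it is induced by a permutation invariant operator on $\hh^{\otimes n}$. The same letter denotes its action on the spinless Fock space $\mathcal F=\bigoplus_n\bigwedge^n\hh$, which is also its action on states of maximal spin. By ordered wedge products, we identify $\mathcal F$ with the tensor product of the Fock spaces of the cells. We write $\dG$ for second quantization, and set
\[
d_{kl}=\frac1{(1+|k-l|)^2},\qquad K(m)=\frac1{|m|+3},
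\]
\[
\mathcal C(q)=\frac12\sum_{k,l=1}^LK(k-l)\bigl(q_k-\tfrac72\bigr)\bigl(q_l-\tfrac72\bigr).
\]
Our Hamiltonian is
\begin{equation}\label{eq:H}
H=\sum_{k=1}^LH_k+\sum_{k=1}^{L-1}T_k+\sum_{k<l}W_{kl}+\sum_{k,l=1}^{L-1}Y_{kl}+\varepsilon\,\mathcal C(\nn).
\end{equation}
Each term is a symmetric, spin independent form that conserves the total particle number. For each value of this number, it is assumed continuous on the form domain of $\sum_kH_k$. Fix $\delta,C_0>0$, and let $t>0$ be a small parameter.

\begin{assumption}\label{ass}~
\begin{enumerate}
\item $H_k\geq0$ acts on the electrons of the cell $k$, and has compact resolvent for each value of $n_k$. For $n=3,4$ it has a unit eigenvector $\omega_k^n\in\bigwedge^n\hh_k$ with eigenvalue at most $t^2$. If $P_k$ is the projection on $\bigoplus_{n=3,4}\omega^n_k\otimes\Sym^n\C^2$, then
\[
H_k\geq\delta(1+n_k)(1-P_k).
\]
\item $T_k=\dG(\mathsf t_k+\mathsf t_k^*)$, where $\mathsf t_k$ goes from $\hh_k$ to $\hh_{k+1}$. There are closed forms $\en_k\geq1$ on $\hh_k$ such that
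\[
|\av{u',\mathsf t_ku}|\leq C_0t\sqrt{\en_{k+1}(u')\,\en_k(u)},\qquad\dG(\en_k)\leq C_0(1+H_k).
\]
\item On $\mathcal F$, with $c_k=(-1)^{N_{k-1}}|\omega_k^3\rangle\langle\omega_k^4|$,
\[
\bigl\|P_kP_{k+1}T_kP_kP_{k+1}+t(c_k^*c_{k+1}+c_{k+1}^*c_k)\bigr\|\leq t^2.
\]
\item $W_{kl}=W_{lk}\geq0$ acts on the electrons of the cells $k$ and $l$, and leaves each of them in its cell. Moreover $\|W_{kl}P_k\Phi\|\leq t^2d_{kl}\|n_l\Phi\|$, and $0\leq\varepsilon\leq t^2$.
\item $Y_{kl}$ acts on the electrons of the cells in $I=\{k,k+1,l,l+1\}$, and moves no electron across a bond other than $k$ and $l$. With $n_I=\sum_{i\in I}n_i$, and for some $\eta\geq0$ independent of $k,l,i$,
\[
\pm Y_{kl}\leq\eta\, d_{kl}(1+n_I),\qquad\eta(1+n_i^2)\leq t^2(1+H_i).
\]
\end{enumerate}
\end{assumption}

On $\mathcal F$, each of $H_k,T_k,W_{kl},Y_{kl}$ acts only on the tensor factors of the cells named. In this section, constants and the meaning of ``$t$ small'' depend only on $\delta$ and $C_0$, unless stated otherwise. We put $\|\Phi\|_k^2=\av{\Phi,(1+H_k+H_{k+1})\Phi}$. By (1) and (2),
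\begin{equation}\label{eq:basic}
n_k\leq4+\delta^{-1}H_k,\qquad|\av{\Phi',T_k\Phi}|\leq Ct\|\Phi'\|_k\|\Phi\|_k.
\end{equation}

\begin{theorem}\label{thm:abs}
Let Assumption~\ref{ass} hold with $t$ small, and let $E_F$ be the lowest eigenvalue of $H$ on $\bigwedge^N\hh$. On the $N$-electron states of total spin $S$,
\[
H\geq E_F+\frac{t^{5/4}}{32N^2}\Bigl(\frac N2-S\Bigr).
\]
Moreover, every normalized ground state $\Phi\in\bigwedge^N\hh$ satisfies $\av{\Phi,H_k\Phi}\leq Ct$ for all $k$.
\end{theorem}

\subsection{A comparison problem with defects}

We allow two kinds of defects: \emph{static charges} $\sigma\in\Z^L$, and a set $B$ of \emph{broken bonds}. Put $|\sigma|=\sum_k|\sigma_k|$ and
\[
\theta_l(B)=1-t^{1/4}\sum_{m\in B}d_{ml}\in[\tfrac12,1].
\]
On the subspace of $\mathcal F$ where $\sum_k(n_k+\sigma_k)=N$, define
\begin{multline}\label{eq:Hhat}
\widehat H(\sigma,B)=\sum_l\theta_l(B)H_l+\sum_{k\notin B}T_k+\sum_{k<l}W_{kl}+\sum_{k,l}Y_{kl}\\
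+\varepsilon\,\mathcal C(\nn+\sigma)+\tfrac32t|\sigma|-t^{5/4}|B|.
\end{multline}
Let $E_*$ be the infimum of its spectrum over all $(\sigma,B)$. Since $\mathcal C\geq0$ by Proposition~\ref{prop:max}, we have $\widehat H\geq\frac14\sum_lH_l+\frac32t|\sigma|-CL$. Hence $E_*$ is attained at some triple $(\sigma,B,\Phi)$ with $\|\Phi\|=1$, which we call a \emph{minimizer}.

\subsection{Removing the spin}

For an $N$-electron state $\Psi$, let $\Psi_\nn$ be $(N!/\prod_kn_k!)^{1/2}$ times its component in
\[
\mathcal B_\nn=\hh_1^{\otimes n_1}\otimes\dots\otimes\hh_L^{\otimes n_L}\otimes(\C^2)^{\otimes N}.
\]
Thus the electrons of the cell $k$ carry the labels $N_{k-1}+1,\dots,N_k$. This embeds the $N$-electron space isometrically in $\mathcal B=\bigoplus_{|\nn|=N}\mathcal B_\nn$. The image consists of the vectors that are antisymmetric within each cell, and we call them \emph{physical}.

Let $s_j$ be the projection on the singlet state of the spins $j$ and $j+1$, with $s_0=s_N=0$. For a parity $\pi\in\{0,1\}$, define the following projections on $\mathcal B$:
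\begin{itemize}
\item $1-F_k$ antisymmetrizes the factor $\hh_k^{\otimes n_k}$;
\item $G_k^\pi$ equals $s_{N_k}$ if $N_k\equiv\pi\pmod2$, and is zero otherwise;
\item $D_k^\pi=1-(1-F_k)(1-F_{k+1})(1-G_k^\pi)$ for each bond $k$.
\end{itemize}
For fixed $\pi$ they commute with each other, and with all $H_l$, $n_l$ and $W_{lm}$. On physical vectors, $1-F_k$ coincides with the symmetrizer of the spins of the cell $k$. Operators acting on the spins preserve the spectral subspaces of orbital operators. Therefore the inequalities for $H_l,n_l,W_{lm}$ remain valid after such operators have been applied to a physical vector.

\begin{proposition}\label{prop:erase}
For $t$ small and every normalized $N$-electron state $\Psi$,
\[
\av{\Psi,H\Psi}\geq E_*+\frac14t^{5/4}\sum_{j=1}^{N-1}\|s_j\Psi\|^2.
\]
\end{proposition}

\begin{proof}
Write $\av{\cdot}$ for the expectation in $\Psi$, and set
\[
\mathcal N=\sum_k\av{(1+n_k)F_k},\qquad\mathcal D_\pi=\sum_m\av{D_m^\pi},\qquad\mathcal K_\pi=\sum_{m,l}d_{ml}\av{D_m^\pi H_l}.
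\]
All errors will be bounded by a multiple of
\[
\mathcal R=t^{1/2}\mathcal N+t^{3/2}(\mathcal D_0+\mathcal D_1)+t^{1/2}(\mathcal K_0+\mathcal K_1).
\]

\textbf{Step 1: Trial states.} Fix $\pi$. Decompose $\Psi=\sum_o\Psi_o$ orthogonally. The index $o$ records the values of all $F_k$ and $G_k^\pi$, together with the value of $n_k$ in each \emph{marked} cell, meaning each cell with $F_k=1$.

In $|\Psi_o\rangle\langle\Psi_o|$ we take the partial trace over all spins and over the marked cells, and then put $\omega_k^3$ in each marked cell. This gives a positive operator $\rho_o$ on $\mathcal F$. Let $\sigma_o$ equal $n_k-3$ in the marked cells and zero elsewhere, and let $B_o=\{m:D_m^\pi=1\}$. Since $\sum_o\Tr\rho_o=1$,
\[
\mathcal E_\pi\coloneqq\sum_o\Tr\bigl(\rho_o\widehat H(\sigma_o,B_o)\bigr)\geq E_*.
\]
We compare $\av H$ with $\mathcal E_\pi$ term by term.

\textbf{Step 2: Terms that conserve $\nn$.} The contributions of $\mathcal C$ are equal. The weights $\theta_l$ lower the expectation of $\sum_lH_l$ by $t^{1/4}\mathcal K_\pi$. Replacing the marked cells lowers it further by at least $(\delta/2-t^2)\mathcal N$. The static charges cost at most $\frac92t\mathcal N$, and the broken bonds contribute $-t^{5/4}\mathcal D_\pi$.

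The term $W_{kl}$ changes only if one of its cells, say $k$, is marked. It is then nonnegative before the replacement, and at most $t^2d_{kl}(3+n_l)$ afterwards. By~\eqref{eq:basic}, the contribution of all these terms to $\av H-\mathcal E_\pi$ is at least
\begin{equation}\label{eq:gain}
t^{5/4}\mathcal D_\pi+t^{1/4}\mathcal K_\pi+\tfrac\delta4\mathcal N-C\mathcal R.
\end{equation}

\textbf{Step 3: The hopping terms.} Fix a bond $k$ and put $Q=(1-F_k)(1-F_{k+1})$, $Q^\perp=1-Q$. Given $\nn$, let $j=N_k$, and let $\nn'$ result from moving the electron $j$ to the cell $k+1$. Define on $\mathcal B$
\[
\mathfrak t(\Phi',\Phi)=\sum_\nn\sqrt{n_k(n_{k+1}+1)}\,\av{\Phi'_{\nn'},\mathsf t_k^{(j)}\Phi_\nn},
\]
where $\mathsf t_k^{(j)}$ acts on the $j$-th orbital factor. Then $\av{T_k}=2\re\mathfrak t(\Psi,\Psi)$, and the same formula describes $T_k$ for spinless fermions. The operators $G_m^\pi$ with $m\ne k$, and $F_m,n_m$ with $m\neq k,k+1$, commute with $\mathfrak t$. So the contribution of $T_k$ to $\mathcal E_\pi$ is $2\re\mathfrak t(\Psi^0,\Psi^0)$, where $\Psi^0=(1-G_k^\pi)Q\Psi$.

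Each vector used below is either physical or in the range of $Q$. For such vectors, the expectation of $\en_k^{(i)}$ is the same for all labels $i$ of the cell $k$, and likewise for the cell $k+1$. Hence (2) gives $|\mathfrak t(\Phi',\Phi)|\leq Ct\|\Phi'\|_k\|\Phi\|_k$.

Consider $\mathfrak t(Q^\perp\Psi,Q\Psi)$. On the physical vector $\Psi_{\nn'}$, the projection $Q^\perp$ acts as a spin projection, which we may also insert in front of $Q\Psi_\nn$. There it reduces to $1-\Sigma$, where $\Sigma$ symmetrizes the spins $j,\dots,j+n_{k+1}$. If $\Phi$ is symmetric in the last $n=n_{k+1}$ of these spins, then
\[
\|(1-\Sigma)\Phi\|^2=\frac{2n}{n+1}\|s_j\Phi\|^2.
\]
The same identity holds for $\|\cdot\|_k$, and $s_j=G_k^0+G_k^1$ on $\mathcal B_\nn$. The term $\mathfrak t(Q\Psi,Q^\perp\Psi)$ is treated symmetrically. We obtain
\begin{align*}
|\mathfrak t(\Psi,\Psi)-\mathfrak t(Q\Psi,Q\Psi)|&\leq Ct\|Q^\perp\Psi\|_k\bigl(\|Q^\perp\Psi\|_k+\|(G_k^0+G_k^1)\Psi\|_k\bigr)\\
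&\leq Ct^{1/2}\|Q^\perp\Psi\|_k^2+Ct^{3/2}\|(G_k^0+G_k^1)\Psi\|_k^2.
\end{align*}

Next consider $\mathfrak t(Q\Psi,Q\Psi)-\mathfrak t(\Psi^0,\Psi^0)$. Exactly one of $j$ and $j-1$, say $i$, has parity $\pi$. The scalar product in the term indexed by $\nn$ is
\[
\av{s_iQ\Psi_{\nn'},\mathsf t_k^{(j)}s_iQ\Psi_\nn}.
\]
Let $i=j$. If $n_{k+1}\geq1$, the labels $j$ and $j+1$ both belong to the cell $k+1$ in $\nn'$, and the term vanishes. If $n_{k+1}=0$, then $s_j=G_k^\pi$ on $\mathcal B_\nn$ and $s_j=G_{k+1}^\pi$ on $\mathcal B_{\nn'}$. Similarly, for $i=j-1$ the term vanishes unless $n_k=1$, and then $s_i$ equals $G_{k-1}^\pi$ on $\mathcal B_\nn$ and $G_k^\pi$ on $\mathcal B_{\nn'}$. In the surviving terms one of the two cells has at most one electron, so that $H_k+H_{k+1}\geq\delta$. Therefore
\[
|\mathfrak t(Q\Psi,Q\Psi)-\mathfrak t(\Psi^0,\Psi^0)|\leq Ct\sum_{|m-k|\leq1}\av{G_m^\pi(H_k+H_{k+1})}.
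\]
Summed over $k$, both errors are at most $C\mathcal R$.

\textbf{Step 4: The remainders.} Fix $k,l$. Cutting $I$ at all bonds other than $k$ and $l$ leaves one or two intervals of at most three cells, which we call components. The set of labels in each component is preserved by $Y_{kl}$. Let $\Pi$ symmetrize the spins of each component, and now let $Q=\prod_{i\in I}(1-F_i)$. Denote by $Y^0$ the spinless operator $Y_{kl}$, acting on the orbital factors in the range of $Q$.

Both $Y_{kl}$ and $Y^0$ commute with $\Pi$, and they agree on $\Pi\Psi=Q\Pi\Psi$. Thus
\[
|\av{Y_{kl}}-\av{Q\Psi,Y^0Q\Psi}|\leq2\eta d_{kl}\av{(1+n_I)(1-\Pi)}.
\]
The indices $o$ with a marked cell in $I$ contribute to $\mathcal E_\pi$ an amount of the same order.

For the other indices, only $G_k^\pi$ and $G_l^\pi$ may fail to commute with $Y^0$. Consider the common kernel of those $s_j$ of parity $\pi$ for which $j$ or $j+1$ is a label of a component. It is invariant under $Y^0$, and on it $G_k^\pi$ and $G_l^\pi$ commute with $Y^0$. Moreover, $s_jQ\Psi=0$ if $j$ and $j+1$ lie in the same cell of $I$. So the decomposition changes $\av{Q\Psi,Y^0Q\Psi}$ by at most $2\eta d_{kl}\sum_m\av{(1+n_I)G_m^\pi}$, where $m$ runs over the bonds meeting $I$.

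It remains to estimate $1-\Pi$. For $n$ spins with total spin $S$, the singlet projections $s_{ij}$ satisfy
\begin{equation}\label{eq:casimir}
\sum_{i<j}s_{ij}=\tfrac12\bigl(\tfrac n2-S\bigr)\bigl(\tfrac n2+S+1\bigr).
\end{equation}
Hence $\frac2n\sum_{i<j}s_{ij}$ dominates the projection on $S<n/2$. In a component, any transposition is a product of boundedly many permutations inside cells and transpositions $(N_m,N_m+1)$. The former fix $Q\Psi$ when acting on the spins. It follows that
\[
\av{(1+n_I)(1-\Pi)}\leq C\sum_m\av{(1+n_I)^2(D_m^0+D_m^1)}.
\]
By (5), $\eta(1+n_I)^2\leq Ct^2(1+\sum_{i\in I}H_i)$. After summation over $k,l$, the errors of this step are at most $C\mathcal R$.

\textbf{Step 5: Conclusion.} The lower bound~\eqref{eq:gain} thus holds for the whole of $\av H-\mathcal E_\pi$. Averaging over $\pi$ and taking $t$ small, we get
\[
\av H\geq E_*+\tfrac14t^{5/4}(\mathcal D_0+\mathcal D_1)+\tfrac\delta8\mathcal N.
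\]
Finally $\sum_j\av{s_j}\leq\mathcal N+\mathcal D_0+\mathcal D_1$, since a singlet inside a cell requires the cell to be marked.
\end{proof}

\subsection{Removing the defects}

\begin{proposition}\label{prop:defects}
For $t$ small, every minimizer satisfies $\sigma=0$, $B=\emptyset$, and $\av{\Phi,H_l\Phi}\leq Ct$ for all $l$. In particular $E_*=E_F$.
\end{proposition}

\begin{proof}
Now $\av\cdot$ denotes the expectation in $\Phi$, and $\mathbf e_l$ is the $l$-th basis vector of $\Z^L$.

\textbf{Step 1: A bound on the cell energies.} Decompose $\Phi$ according to $n_l$, replace the cell $l$ by $\omega_l^3$, and add $n_l-3$ to $\sigma_l$. This leaves $\nn+\sigma$ unchanged, and it cannot lower the energy. By~\eqref{eq:basic}, (4) and (5),
\[
\tfrac12\av{H_l}\leq Ct\Bigl(1+\sum_md_{lm}\av{H_m}\Bigr).
\]
Taking the maximum over $l$ gives $\av{H_l}\leq Ct$.

\textbf{Step 2: Adding or removing a particle.} Let $J$ be an interval of cells, and let $J^+$ be $J$ together with its neighbors. Put $P_J=\prod_{k\in J}P_k$. Constants $C_J$ may depend on the length of $J$. Suppose that a density matrix $\rho$, with defects $(\sigma,B)$, satisfies
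\begin{equation}\label{eq:almost}
\Tr\rho\widehat H(\sigma,B)\leq E_*+C_Jt^{5/4},\qquad\Tr\rho H_i\leq Ct\quad\text{for all }i.
\end{equation}
Let $l\in J$, and assume that $\sigma=0$ or that $J=\{l\}$. For a unit vector $f\in\ell^2(J)$, put $c(f)=\sum_k\bar f_kc_k$. Let $(A,\sigma')$ be $(c(f)P_J,\sigma+\mathbf e_l)$ or $(c(f)^*P_J,\sigma-\mathbf e_l)$. Finally, let $X$ be the sum of $-(c_k^*c_{k+1}+c_{k+1}^*c_k)$ over the unbroken bonds meeting $J$. We claim that
\begin{equation}\label{eq:local}
\re\Tr\Bigl(\rho P_{J^+}\bigl(A^*[X,A]+\tfrac32(|\sigma'|-|\sigma|)A^*A\bigr)\Bigr)\geq-C_Jt^{1/8}.
\end{equation}

The $c_k$, $k\in J$, satisfy the canonical anticommutation relations on the range of $P_J$, so $A^*A$ is a projection. With $\lambda=t^{1/8}$, put
\[
M_1=\sqrt\lambda A,\qquad M_2=P_J-(1-\sqrt{1-\lambda})A^*A,\qquad M_3=1-P_J.
\]
Then $\sum_iM_i^*M_i=1$. We use the trial states $M_i\rho M_i^*$, with static charges $\sigma'$ for $i=1$ and $\sigma$ otherwise. Their total energy is at least $E_*$.

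Local terms not meeting $J$ are unchanged. The terms $H_k$ and $Y_{km}$ meeting $J$ change by at most $C_Jt^2$ in total. The same holds for the $W_{km}$ with $k\in J$, by (4), because $\sum_iM_i^*W_{km}M_i-W_{km}$ is a sum of terms in which $W_{km}$ stands next to $P_k$.

We turn to $\mathcal C$, which commutes with $P_J$. Let $\widetilde{\mathcal C}$ be its value after all excess charges $n_k+\sigma_k-\frac72$, $k\in J$, have been moved to $l$. Our operations preserve $\widetilde{\mathcal C}$. If $J=\{l\}$, then $\mathcal C=\widetilde{\mathcal C}$. If $\sigma=0$, then $|\mathcal C-\widetilde{\mathcal C}|\leq C_J\sum_id_{li}(1+n_i)$ on the range of $P_J$, both before and after the operation. So $\varepsilon\mathcal C$ changes by at most $C_Jt^2$.

Finally, $\Tr\rho(1-P_{J^+})\leq C_Jt$. By~\eqref{eq:basic} and (3), the hopping terms meeting $J$ may be replaced by $tXP_{J^+}$, with an error $C_Jt^{3/2}$. On the range of $P_{J^+}$,
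\[
\sum_iM_i^*XM_i-X=\lambda\re(A^*[X,A])+\cO(\lambda^2).
\]
Dividing the resulting inequality by $\lambda t$ proves~\eqref{eq:local}.

\textbf{Step 3: There are no static charges.} The argument imitates Earnshaw's theorem. Suppose that $\sigma_k>0$, and put
\[
q=\bigl(\av{n_i}+\sigma_i-\tfrac72\bigr)_{1\leq i\leq L}-\mathbf e_k,\qquad\text{so that}\quad\sum_iq_i=-1.
\]
By Proposition~\ref{prop:max}, $K*q$ attains its minimum at a cell $l$ with $q_l<0$. Move one static unit from $k$ to $l$, keeping $\Phi$ fixed. This changes $\av{\mathcal C}$ by $(K*q)_l-(K*q)_k\leq0$, and does not increase $|\sigma|$. By minimality, the new triple is a minimizer and $|\sigma|$ has not decreased. Thus $(\sigma-\mathbf e_k)_l\geq0$. We have found a minimizer with $\sigma_l\geq1$ and $\av{n_l}<\frac72$.

Apply~\eqref{eq:local} with $J=\{l\}$ and $A=c_l^*$. Here $|\sigma'|=|\sigma|-1$. On the range of $P_{J^+}$ we have $\re(A^*[X,A])=-X/2$ and $\|X\|\leq\sqrt2$. Hence $\av{c_lc_l^*}\leq\sqrt2/3+Ct^{1/8}$, and
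\[
\av{n_l}\geq4-\sqrt2/3-Ct^{1/8}>\tfrac72,
\]
a contradiction. The case $\sigma_k<0$ is symmetric, with $A=c_l$.

\textbf{Step 4: There are no broken bonds.} Otherwise there is a sequence of Hamiltonians with $t\to0$, and of minimizers with $\sigma=0$ and $B\ne\emptyset$. Translate the cells so that the bond $(0,1)$ is broken. Along a subsequence, the set of cells converges to an interval $\mathcal I\subset\Z$ with at least four points.

Fix $m\geq1$, and let $J$ be the set of cells in $[-m,m]$. Decompose $\Phi$ according to the numbers of particles to the left of the broken bonds meeting $J$, and let $\rho$ be the resulting mixture. This affects only the terms $Y_{kl}$, by at most $C_Jt^2$. Then delete these bonds from $B$. The restored hopping terms have zero expectation in $\rho$. By Step~1, the other terms change by at most $C_Jt^{5/4}$. So~\eqref{eq:almost} holds.

The matrix $\gamma_{ij}=\Tr(\rho P_{J^+}c_j^*c_i)$, $i,j\in J^+$, satisfies $0\leq\gamma\leq1$, and $\gamma_{ij}=0$ for $i\leq0<j$. Take a limit point as $t\to0$, and then a weak limit point as $m\to\infty$. We obtain an operator $0\leq\gamma\leq1$ on $\ell^2(\mathcal I)$ that commutes with $\mathbf 1_{\leq0}$. Let $-\mathsf x$ be the adjacency operator of $\mathcal I$. Since $[X,c(f)]=-c(\mathsf xf)$ on the range of $P_{J^+}$, the two cases of~\eqref{eq:local} become
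\begin{equation}\label{eq:gamma}
\re\bigl(\gamma(\tfrac32-\mathsf x)\bigr)\geq0,\qquad\re\bigl((1-\gamma)(\tfrac32+\mathsf x)\bigr)\geq0.
\end{equation}
By Proposition~\ref{prop:free}, no such $\gamma$ exists.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:abs}}

Writing a transposition as a product of adjacent ones gives $\|s_{ij}\Psi\|\leq2\sum_m\|s_m\Psi\|$. Hence $\sum_{i<j}s_{ij}\leq2N^3\sum_ms_m$. On states of spin $S$, \eqref{eq:casimir} then yields $\sum_ms_m\geq(N/2-S)/(8N^2)$. The theorem follows from Propositions~\ref{prop:erase} and~\ref{prop:defects}.\qed

\section{Five wells and flux effects}\label{sec:cell}

Consider five sites $+,-,1,2,3$, and the symmetric matrix $\mathsf T$ whose nonzero entries are, up to transposition,
\[
\mathsf T_{\pm,1}=\mathsf T_{\pm,2}=-1,\qquad\mathsf T_{\pm,3}=-\beta,\qquad\mathsf T_{3,3}=\tfrac32.
\]
Let $\lambda_1\leq\dots\leq\lambda_5$ be its eigenvalues, with orthonormal eigenvectors $\varphi_i$. On the Fock space over $\C^5\otimes\C^2$, let
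\[
\mathsf H=\dG(\mathsf T-\lambda_4)+U\sum_zn_{z\uparrow}n_{z\downarrow}.
\]

\begin{proposition}\label{prop:cell}
There exist $\beta,U>0$ such that the ground space of $\mathsf H$ is
\[
\bigoplus_{n=3,4}(\varphi_1\wedge\dots\wedge\varphi_n)\otimes\Sym^n\C^2,
\]
and such that $\alpha\coloneqq|\varphi_4(+)|=|\varphi_4(-)|>0$.
\end{proposition}

\begin{proof}
We first take $U=\infty$, which means that double occupancy is excluded.

\textbf{Step 1: The square.} Put $n$ electrons on the cycle $(+,1,-,2)$, and number them in this order. A hop along one of the first three edges acts as for spinless fermions. A hop along the last edge also shifts the spins cyclically. On an eigenspace of the shift with eigenvalue $\ee^{\mathrm i\vartheta}$, $\vartheta\in\frac{2\pi}n\Z$, we thus have spinless fermions with flux $\vartheta$. Their one-body matrix is gauge equivalent to a circulant one, with eigenvalues
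\[
-2\cos\frac{\vartheta+2\pi j}4,\qquad j=0,1,2,3.
\]
The lowest energies for $n=0,\dots,4$ are therefore $0,-2,-2\sqrt2,-2,0$. After subtraction of $\frac32n$, the smallest is the one with $n=3$. For $n=3$, the flux $\pm2\pi/3$ gives $-\sqrt3$, whereas the flux $0$ gives the simple eigenvalue $-2$. The cyclically invariant states of three spins are exactly those in $\Sym^3\C^2$.

\textbf{Step 2: The fifth site.} For $\beta=0$, the eigenvalue $\lambda_4=\frac32$ is simple. By Step~1, the ground space consists of one spin $3/2$ multiplet on the square, with the site $3$ empty or singly occupied. So for small $\beta>0$, the ground states have $n=3$ or $n=4$, and the lowest level with $n=3$ is one spin $3/2$ multiplet.

For $n=4$ we use Nagaoka's theorem in Tasaki's form~\cite{Ta1}. It concerns a Hubbard model with $U=\infty$, one hole, nonnegative hopping amplitudes and arbitrary site energies. If the motion of the hole connects all configurations with the same number of up spins, then the ground space is one multiplet of maximal spin.

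The sign condition holds after changing the sign of the orbitals $\pm$. Let the hole go from $+$ around a square $(+,i,-,j)$. This permutes the spins at $i,-,j$ cyclically. Such cycles generate the alternating group on four sites, which is transitive on the subsets of any given size. Hence the theorem applies.

The lowest states of maximal spin are the Slater determinants in the statement. They have the same energy, since $\lambda_4$ has been subtracted.

\textbf{Step 3.} As $U\to\infty$, the eigenvalues in each sector converge to those for $U=\infty$, or tend to infinity. The eigenvalues with maximal spin do not depend on $U$. So the description of the ground space persists for large finite $U$.

For small $\beta$, the vector $\varphi_4$ is concentrated on the site $3$, and is therefore even under the exchange of $+$ and $-$. If it vanished there, the eigenvalue equation would make it vanish at $1$ and $2$, and then at $3$. Hence $\alpha>0$.
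\end{proof}

\section{The Coulomb wire}\label{sec:wire}

We fix $\beta,U,\alpha$ as in Proposition~\ref{prop:cell}. Given $t\in(0,1)$, we construct a wire that depends on a large length $R$. All estimates are uniform in the number of cells and in the cell considered. The symbols $\cO$ and $o$ refer to $R\to\infty$ with $t$ fixed. The constants $c,C,\delta,C_0$ do not depend on $t$, provided that $R$ is large enough in terms of $t$.

\subsection{Geometric setting}

Choose a radial $v_0\in C_c^\infty(\R^3)$, $v_0\leq0$, such that $-\Delta+v_0$ has ground state energy $-1$. Its positive normalized ground state $\phi$ equals $A_0\ee^{-|x|}/|x|$ outside a ball. Put
\[
\tau=4\pi A_0^2\frac{\ee^{-R}}R,\qquad g=U\Bigl(\iint\frac{\phi(x)^2\phi(y)^2}{|x-y|}\,dx\,dy\Bigr)^{-1}.
\]
Let $L=2M$, $a=(1+\sqrt2)R+\ln(\alpha^2/t)$ and $o_k=(k+\frac12)ae_1$.

The cell $k$ has five wells, which form a triangular bipyramid. Its apexes are $z_{k,\pm}=o_k\pm Re_1/\sqrt2$. The wells $z_{k,1},z_{k,2},z_{k,3}$ lie on three rays from $o_k$, orthogonal to $e_1$, at mutual angles $2\pi/3$. Their distances to the apexes are $R$, $R$ and $R+\ln(1/\beta)$. All cells are translates of each other. Then $|z_{k+1,-}-z_{k,+}|=R+\ln(\alpha^2/t)$, and all remaining distances between wells exceed $1.2R$. Put
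\[
\Lambda_k=\{|x_1-(k+\tfrac12)a|<\tfrac a2+\tfrac R{10},\ |x_\perp|<\tfrac32R\},\qquad\Lambda=\bigcup_{k=1}^L\Lambda_k,
\]
and $Z_k=\Lambda_k\cap\Lambda_{k+1}$ for $1\leq k<L$.

Let $\chi_z(x)=\chi(|x-z|/R)$, where $\chi$ is a smooth cut-off equal to $1$ on $[0,0.54]$ and to $0$ on $[0.58,\infty)$. Let $b$ be a smooth function on $\R^3$ with $b(x)=1/|x|$ for $|x|\geq1$. Define
\[
h=-\Delta+1+\sum_zv_0(x-z)+\tfrac32\tau\sum_k\chi_{z_{k,3}},\qquad V=-\frac{7g}R\sum_{m=1}^Mb\Bigl(\frac{x-2mae_1}R\Bigr).
\]
We study, in $\Lambda$ with Dirichlet conditions,
\begin{equation}\label{eq:scaled}
\mathcal H=\sum_{i=1}^N\bigl(\tau^{-1}h_i+V(x^i)\bigr)+\sum_{i<j}\frac g{|x^i-x^j|}.
\end{equation}
The dilation $y=\tau gx$ turns $\mathcal H$ into $\tau g^2\mathcal H_M+N/\tau$. Here $\mathcal H_M$ has the form~\eqref{eq:HM}, with $p=2\tau ga$, with $\ell,r,v$ independent of $M$, and with $v(y)=-7/|y|$ outside a ball.

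\subsection{Quasi-modes and the interaction matrix}

Let $\phi_z=\chi_z\phi(\cdot-z)$. If $z$ belongs to the cell $k$, this function is supported in $\Lambda_k$. We have
\begin{equation}\label{eq:quasi}
\|h\phi_z\|=\cO(\ee^{-0.53R}),\qquad\av{\phi_{z'},\phi_z}=\delta_{zz'}+\cO(\ee^{-0.9R}).
\end{equation}
Let $z\neq z'$. In $\av{\phi_{z'},h\phi_z}$, we may replace $\phi_{z'}$ by $\phi(\cdot-z')$ and drop the last term of $h$, with an error $o(\tau)$. Integration by parts leaves
\[
\int v_0(x-z)\phi(x-z)\phi(x-z')\,dx=-4\pi A_0^2\frac{\ee^{-|z-z'|}}{|z-z'|},
\]
where we used $\phi=-(1-\Delta)^{-1}v_0\phi$. On the diagonal, the cut-off contributes $\int|\nabla\chi_z|^2\phi(\cdot-z)^2=o(\tau)$. Consequently,
\begin{equation}\label{eq:matrix}
\tau^{-1}\av{\phi_{z'},h\phi_z}\longrightarrow
\begin{cases}
\mathsf T_{z'z}&\text{within a cell},\\
-t/\alpha^2&\text{if }\{z,z'\}=\{z_{k,+},z_{k+1,-}\},\\
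0&\text{otherwise.}
\end{cases}
\end{equation}

\subsection{Decomposition into cells}

We need orthogonal cells that are compatible with the form domain, and that contain the quasi-modes with their tails. We construct them in two stages.

\subsubsection{Doubling the overlaps}
Enlarge the one-body space to
\[
\mathscr H=L^2(\Lambda)\oplus\bigoplus_kL^2(Z_k).
\]
On each added summand, $h$ acts by the same expression with Dirichlet conditions. All electrons feel $V$ and the repulsion through their positions. The number of electrons in each added summand is conserved, and we recover~\eqref{eq:scaled} when all these numbers vanish.

Choose smooth angles $\vartheta_k(x_1)$ that go from $0$ near the left face of $Z_k$ to $\pi/2$ near its right face, with $|\vartheta_k'|\leq C/R$. As in the folding construction of~\cite{CM}, define a unitary map
\[
\mathsf J:\mathscr H\to\hh=\bigoplus_k\hh_k,\qquad\hh_k=L^2(\Lambda_k).
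\]
It sends $(u,(y_k))$ to $(u_k)$, where $u_k=u$ outside the overlaps, and
\[
u_k=u\cos\vartheta_k-y_k\sin\vartheta_k,\qquad u_{k+1}=u\sin\vartheta_k+y_k\cos\vartheta_k\quad\text{on }Z_k.
\]
This map identifies the spaces $H_0^1$, and commutes with functions of the position. It transforms the form of $h$ into the sum of the Dirichlet forms of $h$ on the $\Lambda_k$, up to $\cO(R^{-1})\|u\|_{H^1}\|u'\|_{H^1}$.

\subsubsection{Moving the tails}
Write $\mathsf J\phi_z=p_z+r_z$, where $p_z$ is the component in the cell of $z$. The tail $r_z$ is nonzero only for apexes, and belongs to the facing cell. Since the wells are at distance at least $0.4R-\cO(1)$ from the overlaps,
\[
\|r_z\|_{H^1}+\|p_z-\phi_z\|_{H^1}=\cO(\ee^{-0.39R}).
\]
Put
\[
\mathsf X_k=\sum_{z\in\{z_{k,+},z_{k+1,-}\}}\bigl(|p_z\rangle\langle r_z|-|r_z\rangle\langle p_z|\bigr),\qquad\mathsf V=\Bigl(\prod_k\ee^{\mathsf X_k}\Bigr)\mathsf J.
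\]
The operator $\mathsf X_k$ acts in $\hh_k\oplus\hh_{k+1}$. It involves only functions supported in the union $\mathscr B_k$ of the balls of radius $0.58R$ about $z_{k,+}$ and $z_{k+1,-}$. These sets are disjoint for different $k$.

For $z=z_{k,+}$ or $z_{k+1,-}$, we have $\mathsf X_k(p_z+r_z)=-r_z+\cO(\ee^{-0.7R})$ in $H^1$. For all other wells, $\mathsf X_k(p_z+r_z)=\cO(\ee^{-0.7R})$. Thus $\mathsf V\phi_z=p_z+\cO(\ee^{-0.7R})$ in $H^1$.

Following~\cite{HKS}, we orthonormalize the five vectors $p_z$ of each cell by the inverse square root of their Gram matrix. By~\eqref{eq:quasi}, the resulting vectors $w_z\in\hh_k$ satisfy
\begin{equation}\label{eq:w}
\|\mathsf V^*w_z-\phi_z\|_{H^1}=\cO(\ee^{-0.7R}),\qquad\|w_z-\phi_z\|_{H^1(\Lambda_k)}=\cO(\ee^{-0.39R}).
\end{equation}
Let $\mathsf p_k$ be the projection on their span, which we identify with $\C^5$. Define
\[
\en_k(u)=\|u\|^2+\tau^{-1}\|(1-\mathsf p_k)u\|_{H^1}^2\qquad(u\in H_0^1(\Lambda_k)).
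\]

\begin{proposition}\label{prop:onebody}
Let $\mathfrak q$ be the form of $\tau^{-1}\mathsf Vh\mathsf V^*$. It couples only equal or adjacent cells. For $u\in H^1_0(\Lambda_k)$ and $u'\in H^1_0(\Lambda_{k+1})$,
\begin{gather}
\mathfrak q(u,u)\geq\av{\mathsf p_ku,(\mathsf T-o(1))\mathsf p_ku}+c\tau^{-1}\|(1-\mathsf p_k)u\|_{H^1}^2,\label{eq:diag}\\
\bigl|\mathfrak q(u',u)+t\alpha^{-2}\av{u',w_{z_{k+1,-}}}\av{w_{z_{k,+}},u}\bigr|\leq o(1)\sqrt{\en_{k+1}(u')\,\en_k(u)}.\label{eq:off}
\end{gather}
The restriction of $\mathfrak q$ to the range of $\mathsf p_k$ tends to $\mathsf T$.
\end{proposition}

\begin{proof}
Functions in $\mathsf V^*\hh_k$ are supported in $\overline{\Lambda_k}\cup\mathscr B_{k-1}\cup\mathscr B_k$. For non-adjacent cells these sets are disjoint, which gives the first claim.

By~\eqref{eq:quasi} and~\eqref{eq:w}, the numbers $\mathfrak q(w_{z'},w_z)$ have the limits~\eqref{eq:matrix}. The same estimates give
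\[
|\mathfrak q(w_z,u)|=\cO(\tau^{-1}\ee^{-0.53R})\|u\|_{H^1}=o(\tau^{-1/2})\|u\|_{H^1}.
\]
Finally, $\tau\mathfrak q$ differs from the sum of the Dirichlet forms by $\cO(R^{-1})\|u\|_{H^1}\|u'\|_{H^1}$. By the IMS formula and the spectral gap of $-\Delta+v_0$, the Dirichlet form of $h$ on $\Lambda_k$ is at least $c\|u\|^2$ when $\mathsf p_ku=0$. As the potential is bounded, it is then also at least $c\|u\|_{H^1}^2$, with a smaller $c$. Splitting $u$ and $u'$ by $\mathsf p_k$ and $\mathsf p_{k+1}$ yields~\eqref{eq:diag} and~\eqref{eq:off}.
\end{proof}

\subsection{Verifying Assumption~\ref{ass}}

\begin{proposition}\label{prop:verify}
There exist $\delta,C_0>0$ with the following property. For each $t\in(0,1)$, all sufficiently large $R$, and all $M\geq2$, the enlarged operator $\mathcal H$ is transformed by $\mathsf V$ into a constant plus an operator~\eqref{eq:H} that satisfies Assumption~\ref{ass}.
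\end{proposition}

\begin{proof}
\textbf{Step 1: The terms.} Put $\mathsf Z_k=\ee^{\mathsf X_k}-1$. For a function $f$ of the position, the disjointness of the $\mathscr B_k$ gives
\begin{equation}\label{eq:A}
\mathsf Vf\mathsf V^*=f+\sum_k\mathcal A_k(f),\qquad\mathcal A_k(f)=\mathsf Z_kf+f\mathsf Z_k^*+\mathsf Z_kf\mathsf Z_k^*.
\end{equation}
We apply this to $V$, and to $g/|x-y|$ in each variable. All terms containing some $\mathcal A_k$ go into the $Y_{kl}$.

Put $\varepsilon=g/a$. For $x\in\Lambda_k$ and $y\in\Lambda_l$, write
\[
\frac g{|x-y|}=\varepsilon K(k-l)+W_{kl}(x,y),\qquad V(x)=-\frac72\varepsilon\sum_lK(k-l)+V_k(x).
\]
Since $(|k-l|-\frac32)a\leq|x-y|\leq(|k-l|+2)a$, we have
\begin{equation}\label{eq:W}
W_{kl}\geq0,\qquad W_{kk}\geq c/R,\qquad W_{kl}\leq Cd_{kl}/R\quad(|k-l|\geq2).
\end{equation}
In the same way $|V_k|\leq C/R$. The terms containing $K$ add up to $\varepsilon\mathcal C(\nn)$, up to a constant depending on $M$.

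For $k<l$, we let $W_{kl}$ also denote the sum of $W_{kl}(x^i,x^j)$ over the electrons $i$ of the cell $k$ and $j$ of the cell $l$. The $T_k$ come from the off-diagonal part of $\mathfrak q$. Finally, $H_k$ is
\[
H_k^0=\dG(\mathfrak q|_{\hh_k}+V_k-\lambda_4)+\sum_{i<j}W_{kk}(x^i,x^j)
\]
minus the infimum of its spectrum on the Fock space of the cell.

\textbf{Step 2: Conditions (1)--(3).} Fix $n_k\leq10$, and let $\Pi$ be the projection on the states with all electrons in the range of $\mathsf p_k$. By~\eqref{eq:w} and Hardy's inequality, the matrix elements of $W_{kk}$ in the orbitals $w_z$ tend to $U$ if the four orbitals coincide, and to zero otherwise. Hence $\Pi H_k^0\Pi\to\mathsf H$.

Let $W\geq0$ be the interaction in $H_k^0$. Hardy's inequality also gives $\|W\Pi\|\leq C$, so that
\[
W\geq\Pi W\Pi-\tau^{1/2}-C\tau^{-1/2}(1-\Pi).
\]
Together with~\eqref{eq:diag}, this yields
\[
H_k^0\geq\Pi\mathsf H\Pi-o(1)+c\tau^{-1}(1-\Pi).
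\]
For $n_k>10$, the Pauli principle gives $H_k^0\geq c\tau^{-1}(n_k-10)-Cn_k$.

We now apply the min-max principle in each sector of given particle number and spin. By Proposition~\ref{prop:cell}, condition (1) holds with $\delta$ determined by the gap of $\mathsf H$. Moreover, $\omega_k^n$ tends to $\varphi_1\wedge\dots\wedge\varphi_n$ up to a phase. From~\eqref{eq:diag}, \eqref{eq:W} and $n_k\leq4+H_k/\delta$, we also get
\begin{equation}\label{eq:coercive}
\dG(\en_k)+R^{-1}n_k^2\leq C(1+H_k).
\end{equation}
With~\eqref{eq:off}, this proves (2).

By~\eqref{eq:off} and~\eqref{eq:coercive}, the matrix element of $T_k$ between $\omega_k^4\otimes\omega_{k+1}^3$ and $\omega_k^3\otimes\omega_{k+1}^4$ has modulus $t\alpha^{-2}|\varphi_4(+)\varphi_4(-)|+o(1)=t+o(1)$. Choosing the phases of the $\omega_k^4$ successively gives (3).

\textbf{Step 3: Condition (4).} For $|k-l|\geq2$ we use~\eqref{eq:W}. Let $|k-l|=1$. The wells of the cell $k$ are at distance at least $cR$ from $\Lambda_l$. So~\eqref{eq:w} and Hardy's inequality give
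\[
\sup_{y\in\Lambda_l}\|W_{kl}(\cdot,y)u\|\leq CR^{-1}\sqrt{\en_k(u)}.
\]
By~\eqref{eq:coercive}, $\|W_{kl}P_k\Phi\|\leq CR^{-1}\|n_l\Phi\|$.

\textbf{Step 4: Condition (5).} The operators $\mathsf Z_k$ and $\mathsf Z_k^*$ have rank at most $4$, and norm $\cO(\ee^{-0.39R})$ from $L^2$ to $H^1$. The operator $\mathcal A_k(f)$ acts in $\hh_k\oplus\hh_{k+1}$, depends only on $f|_{\mathscr B_k}$, and vanishes for constant $f$. We also use the fermionic bound $\|\dG(A)\|\leq2\Tr|A|$. There are three kinds of terms.

First, $\nabla V$ is bounded uniformly in $M$, so $\|\dG(\mathcal A_k(V))\|=\cO(\ee^{-0.39R})$. We put this term in $Y_{kk}$.

Second, let $\mathcal A_k$ act on one variable of $g/|x-y|$, while the other electron is at $y$ in the cell $l$. For fixed $y$ we obtain an operator of bounded rank and of norm $\cO(\ee^{-0.39R}d_{kl})$. This follows from Hardy's inequality for nearby cells, and by subtracting a constant for distant ones. The sum over all pairs of electrons is then bounded by $\cO(\ee^{-0.39R}d_{kl})n_l$. We put it in $Y_{k,\min(l,L-1)}$.

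Third, let $\mathcal A_k$ and $\mathcal A_l$ act on the two variables. After subtracting a constant from the potential, we obtain nine two-body operators of norm $\cO(\ee^{-0.39R}d_{kl})$. Each has, in each variable, a factor of bounded rank on its left or on its right. On $n$-electron states, a projection of bounded rank on one variable has norm at most $Cn^{-1/2}$, and a product of such projections on two variables has norm at most $Cn^{-1}$. So the sum over pairs is bounded by $\cO(\ee^{-0.39R}d_{kl})n_I$. We put it in $Y_{kl}$.

In view of~\eqref{eq:coercive}, condition (5) holds with $\eta=\ee^{-R/3}$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}}

Take $\delta$ and $C_0$ from Proposition~\ref{prop:verify}. Then fix $t$ so small that Theorem~\ref{thm:abs} applies, and finally fix $R$ large. None of these choices depends on $M$.

The lower bound of Theorem~\ref{thm:abs} holds for the enlarged operator, and hence for its restriction to the original space. It remains to show that $E_F$ is attained in that space.

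Let $\nu_k$ be the number of electrons in the added summand $L^2(Z_k)$. These numbers are conserved, so we can choose a normalized spinless ground state $\Phi$ that is an eigenvector of all of them. The projection on $\mathsf VL^2(Z_k)$ is bounded above by
\[
\mathsf V\mathbf 1_{Z_k}\mathsf V^*=\mathbf 1_{Z_k}+\mathcal A_k(\mathbf 1_{Z_k})\leq o(1)\,(\en_k\oplus\en_{k+1}),
\]
because the $w_z$ are exponentially small on $Z_k$. By~\eqref{eq:coercive} and the last assertion of Theorem~\ref{thm:abs}, $\av{\Phi,\nu_k\Phi}=o(1)$. Since this number is an integer, it vanishes for large $R$.

Thus $\Phi$ belongs to the original space, and $E_F$ is the lowest energy there with spin $N/2$. Undoing the dilation, we obtain the theorem with $c_*=t^{5/4}/(32\tau g^2)$.\qed

\appendix
\section{Two auxiliary results}\label{sec:app}

\begin{proposition}\label{prop:max}
The kernel $K$ is positive definite on $\Z$. If $q:\Z\to\R$ has finite support and $\sum_iq_i<0$, then $K*q$ attains its minimum at a point $l$ with $q_l<0$.
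\end{proposition}

\begin{proof}
Since $K(m)=\int_0^1s^{|m|+2}ds$, its Fourier transform is $\psi(1-\cos\xi)$, where
\[
\psi(z)=\int_0^1\frac{s^2(1-s^2)}{(1-s)^2+2sz}\,ds>0.
\]
This is a Stieltjes function with $\psi(0+)=\infty$. The reciprocal of a nonzero Stieltjes function is a complete Bernstein function~\cite[Thm.~7.3]{SSV}. Hence $f=1/\psi$ has a completely monotone derivative, and $f(0+)=0$. Expanding $f$ at $1$, we find
\[
f(1-\cos\xi)=\sum_{j\geq1}a_j(1-\cos^j\xi),\qquad a_j\geq0,\quad a_1>0,\quad\sum_ja_j=f(1).
\]
Let $u=K*q$, and let $\mathsf M$ be the average over the two nearest neighbors. Then $q=\sum_ja_j(u-\mathsf M^ju)$. Far from the origin, $u$ is negative and tends to zero. So it has a largest minimum point $l$. There $(\mathsf M^ju)_l\geq u_l$, with strict inequality for $j=1$. Thus $q_l<0$.
\end{proof}

\begin{proposition}\label{prop:free}
Let $\mathcal I\subset\Z$ be an interval with at least four points that contains $0$ and $1$, and let $-\mathsf x$ be its adjacency operator. No operator $0\leq\gamma\leq1$ on $\ell^2(\mathcal I)$ commutes with $\mathbf 1_{\leq0}$ and satisfies~\eqref{eq:gamma}.
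\end{proposition}

\begin{proof}
Suppose that $\gamma$ exists, and let $P_\pm$ be the spectral projections on $\{\pm\mathsf x\geq8/5\}$. On the range of $P_+$, the operators $\gamma_+=P_+\gamma P_+$ and $\mathsf y=\mathsf x-\frac32\geq\frac1{10}$ satisfy $\mathsf y\gamma_++\gamma_+\mathsf y\leq0$. Hence
\[
0\leq\gamma_+=\int_0^\infty\ee^{-s\mathsf y}(\mathsf y\gamma_++\gamma_+\mathsf y)\ee^{-s\mathsf y}\,ds\leq0,
\]
and $\gamma P_+=0$. In the same way $\gamma P_-=P_-$. Therefore
\[
P_+\mathbf 1_{\leq0}P_-=P_+\gamma\mathbf 1_{\leq0}P_-=0,\qquad\text{and so}\quad P_+[\mathsf x,\mathbf 1_{\leq0}]P_-=0.
\]
Multiplication by $(-1)^k$ conjugates $P_-$ to $P_+$. With the real vectors $\xi_i=P_+\mathbf e_i$, the last identity becomes $|\xi_0\rangle\langle\xi_1|+|\xi_1\rangle\langle\xi_0|=0$. It follows that $\xi_0=0$ or $\xi_1=0$.

However, every $i\in\mathcal I$ lies in a subinterval with four points. Counting the closed walks in that subinterval shows that
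\[
\lim_{m\to\infty}\av{\mathbf e_i,\mathsf x^{2m}\mathbf e_i}^{1/2m}\geq2\cos(\pi/5)>8/5.
\]
The spectral measure of $\mathbf e_i$ is even, so $\xi_i\neq0$. This is a contradiction.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AL} M. Aizenman and E.H. Lieb. Magnetic properties of some itinerant-electron systems at $T>0$. {\em Phys. Rev. Lett.} 65: 1470--1473 (1990).

\bibitem{AH} P.W. Anderson and H. Hasegawa. Considerations on double exchange. {\em Phys. Rev.} 100: 675--681 (1955).

\bibitem{CM} R. Coifman and Y. Meyer. Remarques sur l'analyse de Fourier \`a fen\^etre. {\em C. R. Acad. Sci. Paris S\'er. I} 312: 259--261 (1991).

\bibitem{FG} G. Friesecke and B.D. Goddard. Explicit large nuclear charge limit of electronic ground states for Li, Be, B, C, N, O, F, Ne and basic aspects of the periodic table. {\em SIAM J. Math. Anal.} 41: 631--664 (2009).

\bibitem{He} W. Heisenberg. Zur Theorie des Ferromagnetismus. {\em Z. Phys.} 49: 619--636 (1928).

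\bibitem{HKS} B. Helffer, A. Kachmar, and M.P. Sundqvist. Flux and symmetry effects on quantum tunneling. arXiv:2307.06712 (2023).

\bibitem{HS} B. Helffer and J. Sj\"ostrand. Multiple wells in the semi-classical limit I. {\em Comm. Partial Differential Equations} 9: 337--408 (1984).

\bibitem{Ku} K. Kubo. Note on the ground states of systems with the strong Hund coupling. {\em J. Phys. Soc. Japan} 51: 782--786 (1982).

\bibitem{Li} E.H. Lieb. Two theorems on the Hubbard model. {\em Phys. Rev. Lett.} 62: 1201--1204 (1989).

\bibitem{LM} E.H. Lieb and D. Mattis. Theory of ferromagnetism and the ordering of electronic energy levels. {\em Phys. Rev.} 125: 164--172 (1962).

\bibitem{Mi} A. Mielke. Ferromagnetic ground states for the Hubbard model on line graphs. {\em J. Phys. A} 24: L73--L77 (1991).

\bibitem{Na} Y. Nagaoka. Ferromagnetism in a narrow, almost half-filled $s$ band. {\em Phys. Rev.} 147: 392--405 (1966).

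\bibitem{OS} M. Ogata and H. Shiba. Bethe-ansatz wave function, momentum distribution, and spin correlation in the one-dimensional strongly correlated Hubbard model. {\em Phys. Rev. B} 41: 2326--2338 (1990).

\bibitem{SSV} R.L. Schilling, R. Song, and Z. Vondra\v cek. {\em Bernstein functions: theory and applications.} Second edition, De Gruyter (2012).

\bibitem{Si} B. Simon. Fifteen problems in mathematical physics. In {\em Perspectives in Mathematics}, Birkh\"auser, 423--454 (1984).

\bibitem{TT} A. Tanaka and H. Tasaki. Metallic ferromagnetism supported by a single band in a multi-band Hubbard model. {\em J. Stat. Phys.} 163: 1049--1068 (2016).

\bibitem{Ta1} H. Tasaki. Extension of Nagaoka's theorem on the large-$U$ Hubbard model. {\em Phys. Rev. B} 40: 9192--9193 (1989).

\bibitem{Ta2} H. Tasaki. Ferromagnetism in Hubbard models. {\em Phys. Rev. Lett.} 75: 4678--4681 (1995).

\bibitem{Ta3} H. Tasaki. {\em Physics and mathematics of quantum many-body systems.} Springer (2020).

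\bibitem{Th} D.J. Thouless. Exchange in solid $^3$He and the Heisenberg Hamiltonian. {\em Proc. Phys. Soc.} 86: 893--904 (1965).

\bibitem{Ze} C. Zener. Interaction between the $d$-shells in the transition metals. II. {\em Phys. Rev.} 82: 403--405 (1951).

\end{thebibliography}
\end{document}
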